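\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Spectral inclusion for random Schr\"odinger operators]{Random Schr\"odinger operators on manifolds: a short proof of a corrected spectral inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35P15; Secondary: 35J10, 47B80, 58J50}
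\keywords{Random Schr\"odinger operators, complex potentials, spectral clusters, noncommutative Khintchine inequality}

\begin{abstract}
Cuenin, Merz and Stefanescu recently stated a high-probability spectral inclusion for Schr\"odinger operators with Anderson-type potentials on closed manifolds. We show that the statement needs two corrections, and we give a short proof of the corrected theorem for all dimensions, exponents and coefficients. The first correction is a slightly larger index range. The second, needed only in dimensions $d\geq3$, is a term quadratic in the potential. The proof uses Sogge's cluster bounds, a moment computation for random matrices and the Cauchy--Schwarz inequality. It also lowers the logarithmic loss in the linear term and removes the cutoff near the unperturbed spectrum.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Random Schr\"odinger operators}
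Let $(M,g)$ be a closed Riemannian manifold of dimension $d\geq2$, let $\lambda\geq2$, and let
\[
H=-\Delta_g+V,\qquad V=\sum_{j=1}^{J}\omega_jv_j\psi_j .
\]
Here $v=(v_j)\in\C^J$ is deterministic, and the $\omega_j$ are independent and either all symmetric Bernoulli or all standard Gaussian. The bumps $\psi_j$ live at scale $\lambda^{-1}$. All we need from them is that they are measurable and that, for some sets $E_j\subset M$ and a constant $C_0\geq1$,
\begin{equation}\label{eq:bumps}
|\psi_j|\leq C_0\one_{E_j},\qquad \vol(E_j)\leq C_0\lambda^{-d},\qquad \sum_j\one_{E_j}\leq C_0,\qquad J\leq C_0\lambda^d .
\end{equation}
We write $0=\lambda_0^2\leq\lambda_1^2\leq\cdots$ for the eigenvalues of $-\Delta_g$, put $d(z):=\dist(z,\spec(-\Delta_g))$, and denote closed discs by $D(\cdot,\cdot)$. For $d/2\leq q\leq\infty$, set
\begin{gather*}
\sigma:=\max\Big\{\frac d{2q}-\frac12,\ \frac{d-1}{4q}\Big\}\in\Big[0,\frac12\Big],\qquad
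\alpha:=\sigma+\frac{d-1}2,\\
\epsilon:=\lambda^{-\frac d2-\frac d{2q}}\|v\|_{\ell^{2q}},\qquad L:=1+\log\lambda .
\end{gather*}

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $(M,g)$ and $C_0$, with the following property. Let $d/2\leq q\leq\infty$, $\lambda\geq2$, $K\geq1$, and put
\begin{equation}\label{eq:R}
\tau:=\epsilon\sqrt{K^2+L},\qquad
R(s):=\tau(1+s)^{\alpha}+\tau^2\lambda^{d-2}(1+s)^{2\sigma}.
\end{equation}
Then, with probability at least $1-\exp(-K^2)$, every $z\in\spec(H)$ with $|z|\leq\lambda^2$ belongs to
\begin{equation}\label{eq:main}
\bigcup_{\lambda_k\leq\lambda+1}D\big(\lambda_k^2,CR(\lambda_k)\big)\ \cup\ \big\{z\in\C:|z|^{1/2}\leq CL\,R(|z|^{1/2})\big\}.
\end{equation}
The second term of $R$ may be omitted if $d=2$, and in any dimension if $|z|\geq\lambda^2/4$.
\end{theorem}

This is a corrected form of the main theorem of Cuenin, Merz and Stefanescu \cite[Theorem~1.1]{CMS}. Their statement has no quadratic term, and its union runs over $\lambda_k\leq\lambda$. We do not prove it in that literal form, because it is false: neither change can be dispensed with. Section~\ref{sec:comparison} gives the precise comparison.

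\subsection{Multiplier-type operators}
As in \cite{CMS}, cancellation enters through a bound for operators of the form $T_1^*VT_2$. Such bounds go back to Schlag--Shubin--Wolff \cite{SSW} and Bourgain \cite{Bourgain}. Bourgain's entropy method was developed in \cite{CM} for $\mathbb R^d$ and in \cite{CMS} for metric measure spaces.

We use instead the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LP,LPP}. This idea is taken from Black, Drogin and Hern\'andez \cite{BDH}, who applied the inequality to random Schr\"odinger equations on $\mathbb Z^d$ and $\mathbb R^d$. They also observed that it, or Rudelson's argument \cite{Rudelson}, can replace Bourgain's entropy bound. In our setting it gives the following estimate, which needs no geometry.

Throughout, $p$ and $p'$ are determined by $q$ via
\[
\frac1p=\frac12+\frac1{2q},\qquad \frac1{p'}=\frac12-\frac1{2q},
\]
and $\|T\|_{r}$ is the norm of an operator $T$ from a Hilbert space to $L^r$. Sums with an infinite exponent are read as suprema.

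\begin{theorem}[Abstract estimate]\label{thm:abstract}
Let $X$ be a measure space and $1\leq q\leq\infty$. Let $V_1,\dots,V_J\in L^p(X)$, with at most $C_0$ of them nonzero at any point, and put $V=\sum_j\omega_jV_j$. For $i=1,2$, let $T_i:\mathcal H_i\to L^{p'}(X)\cap L^\infty(X)$ be linear, where $\mathcal H_i$ is a Hilbert space of dimension $n_i<\infty$. Then for $t\geq1$, with probability at least $1-(n_1+n_2)\e^{-t}$,
\[
\|T_1^*VT_2\|\leq4\sqrt{C_0t}\,\big(\|T_1\|_{p'}\|T_2\|_\infty+\|T_1\|_\infty\|T_2\|_{p'}\big)\Big(\sum_j\|V_j\|_{L^p}^{2q}\Big)^{\frac1{2q}} .
\]
\end{theorem}

We apply this to pairs of unit spectral clusters below frequency about $2\lambda$, rather than to resolvents. All higher frequencies form one further block, for which H\"older's inequality suffices. The resulting event does not involve $z$, and on it Theorem~\ref{thm:main} follows from the eigenvalue equation by Cauchy--Schwarz. In this way we avoid the chaining, the local constancy and reparametrisation arguments, the dyadic analysis of high frequencies and the nets in $z$ used in \cite{CMS}. The only non-elementary result we quote is Sogge's bound \eqref{eq:Sogge}, on which \cite{CMS} also relies.

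\subsection{Comparison with the statement in \cite{CMS}}\label{sec:comparison}
Our $\alpha$ equals the exponent $\frac{d(q+1)}{2q}-\mu(q)$ of \cite{CMS}. Thus \cite[Theorem~1.1]{CMS} asserts that for each $N\geq1$ there is $C_N$ such that, with probability at least $1-\exp(-K^2)$, all $z\in\spec(H)$ with $|z|\leq\lambda^2$ and $d(z)\geq\lambda^{-N}$ lie in $\mathcal S_\lambda$, where
\begin{gather*}
\mathcal S_\Lambda:=\bigcup_{\lambda_k\leq\Lambda}D\big(\lambda_k^2,\eta(1+\lambda_k)^\alpha\big)\cup\Omega,\\
\Omega:=\big\{z\in\C:|z|^{1/2}(1+|z|)^{-\alpha/2}\leq\eta\big\},\qquad \eta:=C_NK\epsilon L^{11/2}.
\end{gather*}
Theorem~\ref{thm:main} recovers these radii and this set $\Omega$ in the following cases, without the condition $d(z)\geq\lambda^{-N}$.

\begin{corollary}\label{cor:CMS}
Let $C_N$ be large enough in terms of $(M,g)$ and $C_0$. With probability at least $1-\exp(-K^2)$, every $z\in\spec(H)$ with $|z|\leq\lambda^2$ lies in $\mathcal S_{\lambda+1}$, provided that
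\[
d=2,\qquad\text{or}\qquad |z|\geq\lambda^2/4,\qquad\text{or}\qquad K\epsilon\lambda^{d-2}\leq L^{7/2}.
\]
\end{corollary}

The next result shows that both corrections are necessary. Its examples use Bernoulli variables and smooth bumps $0\leq\psi_j\leq1$ with disjoint supports of diameter comparable to $\lambda^{-1}$, so they satisfy all hypotheses of \cite{CMS}.

\begin{proposition}\label{prop:counter}
Fix $q\in[d/2,\infty]$, $K\geq1$ and any value of $C_N$.
\begin{enumerate}
\item[(a)] Let $M$ be arbitrary with $d\geq3$, and let $\lambda^{2-d/2}L^6\leq A\leq\lambda$. There are potentials with all $v_j=A$ and $\epsilon\approx A\lambda^{-d/2}$ such that, with probability tending to $1$ as $\lambda\to\infty$, the lowest eigenvalue $z$ of $H$ satisfies
\[
-A\leq z\leq-cA^2\lambda^{-2}\qquad\text{and}\qquad z\notin\mathcal S_{\lambda+1}.
\]
Here $c>0$ depends only on $(M,g)$.
\item[(b)] Let $M=S^2$. For arbitrarily large $\lambda$ there is a potential such that, with probability at least $1/2$, the operator $H$ has an eigenvalue $z\notin\mathcal S_\lambda$ with $|z|\leq\lambda^2$ and $d(z)\geq\lambda^{-2}$.
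\end{enumerate}
\end{proposition}

For $A=\lambda$, part (a) gives $d(z)\geq c$ and $|z|\leq\lambda$. This contradicts \cite[Theorem~1.1]{CMS} for every $N$, every $q$ and every manifold of dimension $d\geq3$. The smallest admissible $A$ has $\epsilon\lambda^{d-2}\approx L^6$, so the last condition in Corollary~\ref{cor:CMS} is optimal up to a power of $L$. Moreover, $A^2\lambda^{-2}\approx\epsilon^2\lambda^{d-2}$, which for fixed $K$ is the second term of $R(0)$ up to one logarithm.

\subsection{Further remarks on Theorems \ref{thm:main} and \ref{thm:abstract}}
\begin{enumerate}
\item The quadratic term reflects an effect known from homogenisation. For $d\geq3$, a centred random potential of height $\lambda$ and correlation length $\lambda^{-1}$ acts at low energy like a nonzero constant; see Zhang--Bal \cite{ZB}. This is the idea behind Proposition~\ref{prop:counter}(a).

\item In \cite{CMS} the term is lost in the first estimate of Corollary~4.5, at $p'=\infty$. For $z=-1$, that estimate would bound the $L^2\to L^\infty$ norm of $(1-\Delta_g)^{-1/2}$, restricted to frequencies at most $\lambda$, uniformly in $\lambda$. But the square of this norm is at least $\vol(M)^{-1}\sum_{\lambda_k\leq\lambda}(1+\lambda_k^2)^{-1}\gtrsim\lambda^{d-2}$, by Weyl's law.

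\item A gain over the deterministic theory survives the correction. For fixed $k$, $K$, $q<\infty$ and Bernoulli variables, Cuenin's bound \cite{Cuenin} in terms of $\|V\|_{L^{2q}}$ gives the radius $O(\lambda^{d/2}\epsilon)$. Whenever $R(0)\leq1$, ours is $O(L^{1/2}\lambda^{d/2-1}\epsilon)$.

\item Theorem~\ref{thm:abstract} contains two products of norms, whereas \cite[Theorem~1.2]{CMS} has only the first. Both are needed. On $X=\{1,\dots,n\}$, take $q=\infty$, $V_j=\one_{\{j\}}$, $T_1$ the identity of $\ell^2(X)$, and $T_2:\C\ni c\mapsto c\one_X$. For Bernoulli variables, $\|T_1^*VT_2\|=\sqrt n$, while $\|T_1\|_2\|T_2\|_\infty=1$.
\end{enumerate}

We write $a\lesssim b$ for $a\leq Cb$, and $a\approx b$ if also $b\lesssim a$. In Section~\ref{sec:manifolds} the implicit constants depend only on $(M,g)$ and $C_0$.

\section{Tools from probability theory}

We need one tool, a tail form of the noncommutative Khintchine inequality. We include its standard proof, following \cite[Section~3.1]{vH} in the Gaussian case.

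\begin{lemma}\label{lem:NCK}
Let $A_1,\dots,A_J$ be complex $n_1\times n_2$ matrices, and suppose that $\|\sum_jA_j^*A_j\|\leq s^2$ and $\|\sum_jA_jA_j^*\|\leq s^2$, where $s\geq0$. Then for $t\geq1$,
\[
\mathbf P\Big(\Big\|\sum_j\omega_jA_j\Big\|>4s\sqrt t\Big)\leq(n_1+n_2)\e^{-t}.
\]
\end{lemma}

\begin{proof}
We may assume $s>0$. The Hermitian matrices $B_j=\left(\begin{smallmatrix}0&A_j\\A_j^*&0\end{smallmatrix}\right)$ have size $n=n_1+n_2$ and satisfy $\sum_jB_j^2\leq s^2$. The matrix $Y=\sum_j\omega_jB_j$ has the same norm as $\sum_j\omega_jA_j$.

Suppose first that the $\omega_j$ are Gaussian, and let $r\geq0$ be even. Gaussian integration by parts gives
\[
\E\tr Y^{r+2}=\sum_j\E\,\omega_j\tr(B_jY^{r+1})=\sum_j\sum_{i=0}^{r}\E\tr(B_jY^iB_jY^{r-i}).
\]
In an orthonormal eigenbasis of $Y$, with eigenvalues $y_a$,
\[
\tr(B_jY^iB_jY^{r-i})=\sum_{a,b}|(B_j)_{ab}|^2\,\frac{y_a^iy_b^{r-i}+y_a^{r-i}y_b^i}2\leq\tr(B_j^2Y^r),
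\]
because the numerator is at most $y_a^r+y_b^r$. Since $Y^r\geq0$, we obtain $\E\tr Y^{r+2}\leq(r+1)s^2\,\E\tr Y^r$. Hence, for integers $m\geq1$,
\[
\E\|Y\|^{2m}\leq\E\tr Y^{2m}\leq n\,(2m-1)!!\,s^{2m}\leq n(ms^2)^m.
\]

If the $\omega_j$ are Bernoulli, take independent standard Gaussians $\xi_j$, independent of $\omega$. Then the $\omega_j|\xi_j|$ are independent standard Gaussians, and $Y=\sqrt{\pi/2}\,\E_\xi\sum_j\omega_j|\xi_j|B_j$. By Jensen's inequality, the bound for $\E\|Y\|^{2m}$ persists with an extra factor $(\pi/2)^m$.

In both cases $\E\|Y\|^{2m}\leq n(2ms^2)^m$. Markov's inequality with $m=\lceil t\rceil\leq2t$ bounds the probability in question by $n4^{-m}\leq n\e^{-t}$.
\end{proof}

\section{The abstract estimate}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Put $E_j=\{V_j\neq0\}$ and $A_j=T_1^*V_jT_2$, that is, $\langle h,A_jf\rangle=\int_X\overline{T_1h}\,V_j\,T_2f$. For a unit vector $f\in\mathcal H_2$, H\"older's inequality gives
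\[
\|A_jf\|\leq\|T_1\|_\infty\|V_jT_2f\|_{L^1}\leq\|T_1\|_\infty\|V_j\|_{L^p}\|T_2f\|_{L^{p'}(E_j)}.
\]
By bounded overlap, the $\ell^{p'}$ norm in $j$ of the last factor is at most $C_0^{1/2}\|T_2\|_{p'}$. As $\frac12=\frac1{2q}+\frac1{p'}$, H\"older's inequality in $j$ yields
\[
\Big(\sum_j\|A_jf\|^2\Big)^{1/2}\leq C_0^{1/2}\|T_1\|_\infty\|T_2\|_{p'}\Big(\sum_j\|V_j\|_{L^p}^{2q}\Big)^{\frac1{2q}}.
\]
The supremum of the left side over $f$ is $\|\sum_jA_j^*A_j\|^{1/2}$. Since $A_j^*=T_2^*\overline{V_j}T_1$, the same bound with $T_1$ and $T_2$ exchanged holds for $\|\sum_jA_jA_j^*\|^{1/2}$. Now apply Lemma~\ref{lem:NCK}.
\end{proof}

\section{Compact manifolds}\label{sec:manifolds}

We split $L^2(M)$ into finitely many frequency blocks. We bound $V$ from above between any two blocks, bound $-\Delta_g-z$ from below on each block, and compare the two bounds on an eigenfunction.

\subsection{Spectral projections}
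Let $P=\sqrt{-\Delta_g}$, $n=\lceil2\lambda\rceil$ and $I=\{1,\dots,n\}\cup\{\infty\}$. Define projections and weights by
\begin{align*}
\Pi_m&:=\one(m-1\leq P<m),& a_m&:=m^{\sigma},& b_m&:=m^{\frac{d-1}2}\qquad(1\leq m\leq n),\\
\Pi_\infty&:=\one(P\geq n),& a_\infty&:=\lambda^{\frac d{2q}},& b_\infty&:=\lambda^{\frac d2}.
\end{align*}
Then $\sum_{m\in I}\Pi_m$ is the identity. Sogge's spectral cluster bounds \cite{Sogge} state that
\begin{equation}\label{eq:Sogge}
\|\Pi_m\|_{p'}\lesssim a_m,\qquad\|\Pi_m\|_\infty\lesssim b_m\qquad(m\neq\infty).
\end{equation}
The constant is uniform in $q$, since all cases follow by interpolation from $p'=2$, $\frac{2(d+1)}{d-1}$, $\infty$. The kernel of $\Pi_m$ satisfies $\Pi_m(x,x)\leq\|\Pi_m\|_\infty^2$, so $\dim\Ran\Pi_m\lesssim m^{d-1}$ for $m\neq\infty$.

\begin{proposition}\label{prop:blocks}
With probability at least $1-\exp(-K^2)$,
\begin{equation}\label{eq:blocks}
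\|\Pi_mV\Pi_\ell\|\lesssim\tau\,(a_mb_\ell+b_ma_\ell)\qquad\text{for all }m,\ell\in I.
\end{equation}
\end{proposition}

\begin{proof}
1. By \eqref{eq:bumps}, the functions $V_j=v_j\psi_j$ satisfy
\[
\Big(\sum_j\|V_j\|_{L^p}^{2q}\Big)^{\frac1{2q}}\lesssim\lambda^{-d/p}\|v\|_{\ell^{2q}}=\epsilon .
\]
For each pair $m,\ell\leq n$, apply Theorem~\ref{thm:abstract} to the inclusions of $\Ran\Pi_m$ and $\Ran\Pi_\ell$ into $L^\infty(M)$. Require in addition that $\max_j|\omega_j|\leq\sqrt{2t}$, which fails with probability at most $2J\e^{-t}$. The total probability of failure is $\lesssim\lambda^{d+1}\e^{-t}$. It is at most $\exp(-K^2)$ if $t=K^2+C_1L$ with a large constant $C_1$. Then $\epsilon\sqrt t\lesssim\tau$, and \eqref{eq:Sogge} gives \eqref{eq:blocks} for $m,\ell\leq n$.

2. On the same event, $|V|\lesssim\sqrt t\,\max_j|v_j|\one_{E_j}$. Therefore
\[
\|V\|_{L^{2q}}\lesssim\sqrt t\,\lambda^{-\frac d{2q}}\|v\|_{\ell^{2q}}\lesssim\tau b_\infty,\qquad
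\|V\|_{L^\infty}\lesssim\sqrt t\,\|v\|_{\ell^{2q}}\lesssim\tau a_\infty b_\infty .
\]
The second bound settles $m=\ell=\infty$. For $\ell\leq n$, the first bound and H\"older's inequality give
\[
\|\Pi_\infty V\Pi_\ell\|\leq\|V\|_{L^{2q}}\|\Pi_\ell\|_{p'}\lesssim\tau b_\infty a_\ell .
\]
The same holds with $\overline V$ in place of $V$, and hence for the adjoint $\Pi_\ell V\Pi_\infty$.
\end{proof}

\subsection{Resolvent estimates}
For $z\notin\spec(-\Delta_g)$ with $|z|\leq\lambda^2$, we write
\[
\kappa:=|z|^{1/2},\qquad\rho:=1+\kappa,\qquad\delta:=\min\{d(z),\kappa/L\}>0.
\]
The next lemma is the usual summation of the resolvent over unit clusters; compare \cite[Lemma~2.3]{BSSY} and \cite[Section~4.2]{CMS}.

\begin{lemma}\label{lem:sums}
There are numbers $\gamma_m>0$, $m\in I$, such that $\|(-\Delta_g-z)\Pi_mu\|\geq\gamma_m\|\Pi_mu\|$ for all $u\in H^2(M)$, and
\[
\sum_{m\in I}\frac{a_m^2}{\gamma_m}\lesssim\frac{\rho^{2\sigma}}\delta,\qquad
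\sum_{m\in I}\frac{b_m^2}{\gamma_m}\lesssim\frac{\rho^{d-1}}\delta+\lambda^{d-2}.
\]
\end{lemma}

\begin{proof}
For $x\geq0$ we have $|x^2-z|\geq|x-\kappa|(x+\kappa)$. By the spectral theorem, we may therefore take $\gamma_\infty=\lambda^2$ and, for $m\leq n$,
\[
\gamma_m=\begin{cases}d(z),&|m-\kappa|<2,\\ \frac14|m-\kappa|(m+\kappa),&|m-\kappa|\geq2.\end{cases}
\]
Let $0\leq\beta\leq d-1$. We treat separately the at most four indices with $|m-\kappa|<2$, the other indices $m\leq2\rho$, for which $\gamma_m\gtrsim\rho|m-\kappa|$, and the indices $m>2\rho$, for which $\gamma_m\gtrsim m^2$. This gives
\[
\sum_{m=1}^n\frac{m^\beta}{\gamma_m}\lesssim\frac{\rho^\beta}{d(z)}+\rho^{\beta-1}L+\sum_{2\rho<m\leq n}m^{\beta-2}.
\]
Each of the first two terms is at most $\rho^\beta/\delta$. If $\beta\leq1$, the last sum is $\lesssim\rho^{\beta-1}L$. This covers $\beta=2\sigma$, and also $\beta=d-1$ when $d=2$. If $\beta=d-1\geq2$, the last sum is $\lesssim\lambda^{d-2}$. Finally, the block $m=\infty$ contributes
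\[
a_\infty^2/\gamma_\infty=\lambda^{d/q-2}\leq\lambda^{2\sigma-1}\lesssim\rho^{2\sigma-1}\leq\rho^{2\sigma}/\delta,\qquad b_\infty^2/\gamma_\infty=\lambda^{d-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The argument is the Birman--Schwinger principle written out in blocks.

\begin{proof}
Assume \eqref{eq:blocks}, and let $z\in\spec(H)$ with $|z|\leq\lambda^2$. If $z\in\spec(-\Delta_g)$, it is the centre of a disc in \eqref{eq:main}, so suppose it is not. As $V$ is bounded, $H$ has compact resolvent, and there is a nonzero $u\in H^2(M)$ with $(-\Delta_g-z)u=-Vu$. Put $u_m=\|\Pi_mu\|$. Applying $\Pi_m$ to the equation, we get
\[
\gamma_mu_m\leq\|\Pi_mVu\|\lesssim\tau\sum_{\ell\in I}(a_mb_\ell+b_ma_\ell)u_\ell .
\]
Multiply by $u_m$ and sum over $m$. With $Q:=\sum_m\gamma_mu_m^2\in(0,\infty)$, Cauchy--Schwarz gives
\[
Q\lesssim\tau\Big(\sum_ma_mu_m\Big)\Big(\sum_mb_mu_m\Big)
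\leq\tau\Big(\sum_m\frac{a_m^2}{\gamma_m}\Big)^{1/2}\Big(\sum_m\frac{b_m^2}{\gamma_m}\Big)^{1/2}Q .
\]
Cancelling $Q$, squaring and using Lemma~\ref{lem:sums}, we find
\begin{equation}\label{eq:key}
1\lesssim\frac{\tau^2\rho^{2\sigma}}\delta\Big(\frac{\rho^{d-1}}\delta+\lambda^{d-2}\Big)
=\Big(\frac{\tau\rho^\alpha}\delta\Big)^2+\frac{\tau^2\lambda^{d-2}\rho^{2\sigma}}\delta .
\end{equation}
One of the two terms on the right is $\gtrsim1$, so $\delta\lesssim R(\kappa)$. If $d=2$ or $\kappa\geq\lambda/2$, then $\lambda^{d-2}\lesssim\rho^{d-2}\leq\rho^{d-1}/\delta$. In that case the second term can be dropped from \eqref{eq:key}, and hence from $R$.

\smallskip\noindent
\textbf{Case 1:} $\delta=d(z)$. Choose $k$ with $|z-\lambda_k^2|=d(z)$. Since $d(z)\leq\kappa$, we have $|\lambda_k-\kappa|\leq d(z)/(\lambda_k+\kappa)\leq1$. Thus $\lambda_k\leq\lambda+1$ and $|z-\lambda_k^2|\lesssim R(\kappa)\lesssim R(\lambda_k)$.

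\smallskip\noindent
\textbf{Case 2:} $\delta=\kappa/L$. Then $\kappa\lesssim LR(\kappa)$, so $z$ lies in the last set in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CMS}]
We have $\tau\lesssim K\epsilon L^{1/2}$ and $2\sigma\leq\alpha$. If $K\epsilon\lambda^{d-2}\leq L^{7/2}$, it follows that
\[
LR(s)\leq L\tau(1+\tau\lambda^{d-2})(1+s)^\alpha\lesssim K\epsilon L^{11/2}(1+s)^\alpha .
\]
In the other two cases the second term of $R$ is absent, and the same bound holds even with $L^{3/2}$. Since $(1+|z|^{1/2})^\alpha\approx(1+|z|)^{\alpha/2}$, the set \eqref{eq:main} is contained in $\mathcal S_{\lambda+1}$.
\end{proof}

\appendix

\section{Necessity of the two corrections}

We prove Proposition~\ref{prop:counter}, which was not used above. Here $\lambda$ is large, and estimates for $\eta$ may depend on the fixed numbers $K$ and $C_N$. Fix $\chi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$. By the bump at $y\in M$ we mean the smooth function $\chi(\lambda\dist(\cdot,y))$. Recall that $\alpha\leq d/2$.

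\begin{proof}[Proof of (a)]
1. Let $\psi_1,\dots,\psi_J$ be the bumps at the points of a maximal $2\lambda^{-1}$-separated subset of $M$. Their supports are disjoint and $J\approx\lambda^d$, so $v_j=A$ gives $\epsilon\approx A\lambda^{-d/2}$. Write $V=AU$ with $U=\sum_j\omega_j\psi_j$. For every choice of signs,
\[
|U|\leq1,\qquad|\nabla U|\lesssim\lambda,\qquad\int_MU^2\gtrsim1.
\]
Also $\E(\int U)^2=\sum_j(\int\psi_j)^2\lesssim\lambda^{-d}$. By Chebyshev's inequality, with probability $1-O(L^{-2})$,
\[
A\Big|\int U\Big|\leq A\lambda^{-d/2}L\leq A^2\lambda^{-2}L^{-5}.
\]
On this event, test $H$ with $u=1-\theta U$, where $\theta=c_0A\lambda^{-2}$. Using $A\leq\lambda^2$, we obtain constants $c_1,C_2>0$, independent of $c_0$, such that
\begin{align*}
\langle u,Hu\rangle&=A\int U-2A\theta\int U^2+\theta^2\int\big(|\nabla U|^2+AU^3\big)\\
&\leq A^2\lambda^{-2}\big(L^{-5}-c_1c_0+C_2c_0^2\big).
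\end{align*}
Take $c_0=c_1/(2C_2)$. For large $\lambda$ we have $\|u\|\approx1$, so the lowest eigenvalue satisfies $z\leq-cA^2\lambda^{-2}$. The bound $z\geq-A$ follows from $V\geq-A$.

2. We have $\eta\approx A\lambda^{-d/2}L^{11/2}$. The lower and upper bounds on $A$ give, respectively,
\[
\eta\lesssim L^{-1/2}|z|,\qquad\eta\lesssim\lambda^{1-d/2}L^{11/2}.
\]
By the first bound, $z$ is not in the disc centred at $0$. If $0<\lambda_k\leq\lambda+1$, then $|z-\lambda_k^2|\geq\lambda_k^2\gtrsim(1+\lambda_k)^2$, whereas
\[
\eta(1+\lambda_k)^{\alpha-2}\lesssim\max\{\lambda^{1-d/2},\lambda^{-1}\}L^{11/2}\to0 .
\]
So $z$ lies in none of the discs. Finally, $|z|^{1/2}(1+|z|)^{-\alpha/2}$ is $\gtrsim|z|$ if $|z|\leq1$, and $\gtrsim\lambda^{(1-d/2)/2}$ if $1\leq|z|\leq\lambda$. In either case it exceeds $\eta$ for large $\lambda$. Hence $z\notin\Omega$.
\end{proof}

\begin{proof}[Proof of (b)]
For a large integer $\ell$, let $E=\ell(\ell+1)$ and $\lambda^2=E-\ell^{-2}$. Take $J=1$, $v_1=1$, and let $\psi$ be the bump at the north pole. With probability $1/2$ we have $V=-\psi$.

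Let $Z$ be the real normalised zonal harmonic of degree $\ell$. Then $Z^2\gtrsim\ell$ on a ball of radius $\approx\ell^{-1}$ about the pole, so $h:=\int\psi Z^2$ satisfies $\ell^{-1}\lesssim h\leq1$. Let $u=w+\zeta Z$, where $\zeta\in\C$ and $w$ is in the span of the harmonics of degree less than $\ell$. Since $|u|^2\geq\frac12|\zeta Z|^2-|w|^2$,
\[
\langle u,(H-E)u\rangle\leq-2\ell\|w\|^2-\tfrac h2|\zeta|^2+\|w\|^2\leq-\tfrac h2\|u\|^2 .
\]
These $u$ form a space of dimension $\ell^2+1$. By the min-max principle and $V\geq-1$, the $(\ell^2+1)$-st eigenvalue $z$ of $H$ lies in $[E-1,E-h/2]$.

For large $\ell$ it follows that $|z|\leq\lambda^2$ and $d(z)\geq\lambda^{-2}$. Moreover, $|z|^{1/2}\approx\ell$, and $|z-\lambda_k^2|\geq2\ell-1$ whenever $\lambda_k\leq\lambda$. On the other hand, $\epsilon\leq\lambda^{-1}$ and $\alpha\leq1$ give $\eta(1+\lambda)^\alpha\lesssim L^{11/2}$. Thus $z\notin\mathcal S_\lambda$.
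\end{proof}

\begin{thebibliography}{99}

\bibitem{BDH} A.~Black, R.~Drogin and F.~Hern\'andez, \emph{Tail bounds for the Dyson series of random Schr\"odinger equations}, arXiv:2502.02566.

\bibitem{Bourgain} J.~Bourgain, \emph{On random Schr\"odinger operators on $\mathbb Z^2$}, Discrete Contin. Dyn. Syst. \textbf{8} (2002), 1--15.

\bibitem{BSSY} J.~Bourgain, P.~Shao, C.~D.~Sogge and X.~Yao, \emph{On $L^p$-resolvent estimates and the density of eigenvalues for compact Riemannian manifolds}, Comm. Math. Phys. \textbf{333} (2015), 1483--1527.

\bibitem{Cuenin} J.-C.~Cuenin, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials on compact manifolds}, Forum Math., doi:10.1515/forum-2024-0564; arXiv:2411.16984.

\bibitem{CM} J.-C.~Cuenin and K.~Merz, \emph{Random Schr\"odinger operators with complex decaying potentials}, Anal. PDE \textbf{18} (2025), 279--306.

\bibitem{CMS} J.-C.~Cuenin, K.~Merz and E.~Stefanescu, \emph{Random Schr\"odinger operators on manifolds and abstract bounds for multiplier-type operators}, arXiv:2606.19075, version of June 16, 2026.

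\bibitem{vH} R.~van Handel, \emph{Structured random matrices}, in: Convexity and Concentration, IMA Vol. Math. Appl. \textbf{161}, Springer, 2017; arXiv:1610.05200.

\bibitem{LP} F.~Lust-Piquard, \emph{In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 289--292.

\bibitem{LPP} F.~Lust-Piquard and G.~Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. \textbf{29} (1991), 241--260.

\bibitem{Rudelson} M.~Rudelson, \emph{Random vectors in the isotropic position}, J. Funct. Anal. \textbf{164} (1999), 60--72.

\bibitem{SSW} W.~Schlag, C.~Shubin and T.~Wolff, \emph{Frequency concentration and location lengths for the Anderson model at small disorders}, J. Anal. Math. \textbf{88} (2002), 173--220.

\bibitem{Sogge} C.~D.~Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. \textbf{77} (1988), 123--138.

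\bibitem{ZB} N.~Zhang and G.~Bal, \emph{Homogenization of the Schr\"odinger equation with large, random potential}, arXiv:1202.3181.

\end{thebibliography}

\end{document}
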